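\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\KL}{\mathrm{KL}}
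\newcommand{\kl}{\mathrm{kl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\title{Exact confidence and breakdown thresholds for learning with Lipschitz and convex loss functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which confidence levels and which numbers of outliers are compatible with the local Bernstein condition of Chinot, Lecu\'e and Lerasle \cite{CLL}. Suppose that this condition holds at radius $r$ with constant $A$ for an $L$-Lipschitz convex loss, and put $\gamma=r/(AL)$. We find the critical value of $\gamma$. When $\gamma$ exceeds it by a Rademacher term, a minmax estimator built on empirical likelihood weights has error of order $r$, in every convex class and at every sample size. Below it, no estimator has a bounded error. In particular, the best exponential rate for the failure probability is $(1-\gamma^2)^{N/2}$ and the breakdown fraction is $\gamma^2/(1+\gamma^2)$. The assumptions are those of \cite{CLL}, and the estimator does not use $A$, $L$, $r$ or the $L_2$ metric.

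The same estimator improves the rates of \cite{CLL}, and it needs neither the Lipschitz condition, nor the Bernstein condition, nor second moments. Its dependence on the confidence and on adversarial outliers is given by a modulus that is necessary for each class and each design. Its complexity term is truncated, which can save a power of the dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $F$ be a class of real functions on a set $\cX$, and let $\ell_f(x,y)=\bar\ell(f(x),y)$ be the loss incurred when $y\in\cY$ is predicted by $f(x)$. From data $Z_i=(X_i,Y_i)$, $i=1,\dots,N$, we want to approach an oracle $f^*$, that is, a minimizer over $F$ of the risk $P\ell_f$. The design may be heavy-tailed and part of the data may be arbitrary. We write $\cL_f=\ell_f-\ell_{f^*}$ and start from the three assumptions of \cite{CLL}.

\begin{Assumption}\label{ass:loss}
For every $y$, the function $\bar\ell(\cdot,y)$ is convex and $L$-Lipschitz.
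\end{Assumption}

\begin{Assumption}\label{ass:convex}
$F$ is a convex set.
\end{Assumption}

\begin{Assumption}[local Bernstein condition at radius $r$]\label{ass:bern}
Every $f\in F$ with $\norm{f-f^*}_{L_2}=r$ satisfies $r^2\le A\,P\cL_f$.
\end{Assumption}

The absolute, quantile, Huber, hinge and logistic losses satisfy Assumption~\ref{ass:loss}, and sufficient conditions for Assumption~\ref{ass:bern} are given for each of them in \cite[Section~5]{CLL}. The three constants enter through the ratio
\[
\gamma=\frac{r}{AL}.
\]
Indeed, Assumption~\ref{ass:bern} says that the excess risk on the sphere is at least a fraction $\gamma$ of the upper bound $Lr$ given by the Lipschitz property.

The main result of \cite{CLL}, Theorem~2 there, concerns the minmax median-of-means (MOM) estimator of \cite{LL}, a relative of the tournaments of \cite{LMtour}. Suppose that the Rademacher average of the ball of radius $r$ around $f^*$ is at most $\gamma r/575$. With $K\le\gamma^2N/864$ blocks, this estimator tolerates $3K/7$ outliers and lies within distance $r$ of $f^*$ with probability $1-e^{-K/2016}$. The failure probability is thus at best $\exp(-\gamma^2N/1741824)$, and the proportion of outliers is at most $\gamma^2/2016$. We improve this theorem in three ways.

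\begin{itemize}
\item \textbf{The exact threshold.} We identify the smallest $\gamma$ at which a given error exponent and a given proportion of outliers can be achieved together (Theorems~\ref{thm:main} and~\ref{thm:lower}). The optimal exponent is $-\frac12\log(1-\gamma^2)$ and the optimal proportion is $\gamma^2/(1+\gamma^2)$, for all $0<\gamma<1$.
\item \textbf{Fewer assumptions.} The estimator satisfies an oracle inequality for all convex losses with integrable excess losses, under adversarial corruption (Theorem~\ref{thm:general}). Lower bounds hold class by class (Proposition~\ref{prop:lower}).
\item \textbf{Faster rates.} With moments of order $\kappa>2$, a proportion $\eps$ of outliers costs $\eps^{1-1/\kappa}$ instead of $\sqrt\eps$. With second moments only, the complexity term can drop from $d/N$ to $\sqrt d\log(2d)/N$ (Corollaries~\ref{cor:moments} and~\ref{cor:width}).
\end{itemize}

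To our knowledge, sharp constants under heavy tails were known only for the estimation of a mean. Catoni \cite{Catoni} obtained the constant $\sqrt2$ when the variance is known, and Lee and Valiant \cite{LV} when it is not. Van Parys and Zwart \cite{PZ} computed the exact exponent under a known moment bound; see also \cite{DM}. Without outliers, our exponent is their two-point exponent, now attained over a whole class with unknown variances.

In learning problems, the later extensions \cite{CLL2,MM} do not seek optimal constants. The order $\eps^{1-1/\kappa}$ was obtained with trimmed means by Oliveira and Resende \cite{OR} for uniform mean estimation and least squares, following \cite{LMtrim}. Distribution-dependent optimality for a univariate mean is studied in \cite{DLSV}. Bartl and Mendelson \cite{BM} and Mendelson \cite{Men} replace Rademacher averages by Gaussian widths. They assume a smooth loss, an $L_4/L_2$ equivalence and access to the $L_2$ distances up to a constant. None of these is available here.

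The minmax principle comes from \cite{AC,BBS,LL} and the homogeneity argument from \cite{CLL}. We add two ingredients. First, each player of the minmax game chooses weights in Owen's empirical likelihood region \cite{Owen}, and the two functions are compared under a harmonic mean of these weights. Second, with nearly the exact exponent, this region contains one weight vector that is accurate for an entire class of unbounded functions (Proposition~\ref{prop:weights}). The proof conditions on the bad event, as in the work of Csisz\'ar, Marton and Dembo \cite{Csi,Mar,Dem}. The use of one reweighting for all directions is familiar from robust mean estimation \cite{DKP}.

Section~\ref{sec:EL} defines the estimator and gives the threshold. Section~\ref{sec:relax} removes the Bernstein, Lipschitz and moment conditions. Section~\ref{sec:comp} compares the bounds with those of \cite{CLL}. Proofs are in Appendices~\ref{app:main} to~\ref{app:cor}.

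\paragraph*{Notations}
We write $Ph=\int h\,dP$ and $\norm{h}_{L_\kappa}=(P|h|^\kappa)^{1/\kappa}$. For $\nu\in\R_+^N$, $\inr{\nu,h}=\sum_i\nu_ih(Z_i)$ is computed on the observed data. For probability vectors, $\KL(c,a)=\sum_jc_j\log(c_j/a_j)$. If the uncorrupted variables are indexed by $I$ and the $\sigma_i$ are independent random signs, then
\[
\Rad(\cH)=\E\sup_{h\in\cH}\frac1{|I|}\sum_{i\in I}\sigma_ih(Z_i),
\qquad
\Rad_r=\Rad\big(\{f-f^*:f\in F,\ \norm{f-f^*}_{L_2}\le r\}\big).
\]
Each class over which a supremum is taken is assumed to have a countable subclass that approximates its elements both pointwise and in $L_1(P)$. A statement holds with probability at least $1-\delta$ if it holds on a measurable event of that probability. The signs $\lesssim$ and $\gtrsim$ hide absolute constants.

\section{Minmax empirical likelihood estimators}\label{sec:EL}

\subsection{The estimators}

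The statistician chooses an integer $0\le M<N/2$ that bounds the number of outliers, an exponent $\eta>0$, and a precision $\alpha\in(0,1/4]$. The value $\alpha=1/4$ suffices when constants do not matter. Throughout,
\[
n=N-M,\qquad \eps=M/n .
\]
Let $\cW$ be the set of vectors $p\in\R_+^N$ that have exactly $n$ nonzero coordinates and satisfy
\[
\sum_ip_i\le1,\qquad \frac1n\sum_{i:\,p_i>0}\log(np_i)\ge-\eta .
\]
Such a vector discards $M$ observations and reweights the others. The missing mass $1-\sum_ip_i$ stands for rare events that the sample has not seen.

For $\beta\in(0,1)$, define the weighted harmonic mean
\[
H_\beta(x,y)=\Big(\frac\beta x+\frac{1-\beta}y\Big)^{-1},\qquad H_\beta(x,y)=0\ \text{ if }xy=0 .
\]
For $p,p'\in\cW$, let $p\diamond p'$ be the vector $(H_\beta(p_i,p_i'))_{i\le N}$ of smallest total mass among $\beta\in[\alpha,1-\alpha]$. Each coordinate is either constant or strictly convex in $\beta$, so this vector is unique. Hence $p\diamond p'=p'\diamond p$. The \emph{minmax empirical likelihood (EL) estimator} $\hat f$ is defined by
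\begin{equation}\label{eq:est}
(\hat f,\hat p)\in\argmin_{(f,p)\in F\times\cW}T(f,p),
\qquad
T(f,p)=\sup_{(g,p')\in F\times\cW}\inr{p\diamond p',\ell_f-\ell_g}.
\end{equation}
For $M=0$ and $\eta=0$, this is the empirical risk minimizer. We assume that the minimum is attained. An optimization error $e$ would only add $2e$ to the quantity $\Delta$ in the proofs.

\subsection{Theoretical results}

\subsubsection{Setting}

\begin{Assumption}\label{ass:data}
There is an unknown partition $\cO\cup\cI$ of $\{1,\dots,N\}$ with $|\cI|=n$. The inliers $(Z_i)_{i\in\cI}$ are independent, $P$ is the average of their laws, and $F-f^*\subset L_2(P)$. The outliers $(Z_i)_{i\in\cO}$ are arbitrary.
\end{Assumption}

In \cite{CLL}, all inliers define the same excess risks and the same distances to $f^*$. Surplus inliers can then be counted as outliers, so Assumption~\ref{ass:data} covers that framework whenever there are at most $M$ outliers.

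The threshold is the value of a variational problem that does not involve $F$ or $\ell$.

\begin{Definition}\label{def:gamma}
A \emph{configuration} is a triple $(a,b,c)$ of probability vectors on a finite set $\{0,1,\dots,k\}$ with $c_0\le\eps$, $\KL(c,a)\le\eta$ and $\KL(c,b)\le\eta$. The \emph{critical ratio} $\gamma_*=\gamma_*(\eta,\eps)\ge0$ is given by
\[
\gamma_*^2=\sup D_\beta(a,b),\qquad D_\beta(a,b)=1-\sum_{j\ge1}H_\beta(a_j,b_j),
\]
where the supremum is over all configurations and all $\beta\in(0,1)$.
\end{Definition}

Here $a$ and $b$ are two laws that can both explain the frequencies $c$, and the symbol $0$ collects the mass that they do not share. The quantity $D_\beta$ is the weighted Le Cam divergence \cite{GV}.

\begin{Lemma}\label{lem:gamma}
We have $\gamma_*^2(\eta,0)=1-e^{-2\eta}$ and $\gamma_*^2(0,\eps)=\eps$. In general,
\[
\max(1-e^{-2\eta},\eps)\le\gamma_*^2(\eta,\eps)\le2\eta+2\sqrt{\eta\eps}+\eps\le\big(\sqrt{2\eta}+\sqrt\eps\big)^2 .
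\]
\end{Lemma}

\subsubsection{Main results}

\begin{Theorem}\label{thm:main}
Grant Assumptions~\ref{ass:loss} to~\ref{ass:data}, and put
\[
\gamma=\frac r{AL},\qquad \theta=(1+3\alpha)\,\gamma_*(\eta,\eps)+\frac2{\alpha^3}\,\frac{\Rad_r}r .
\]
If $\gamma>\theta$, then, with probability at least $1-\exp(-n\eta/(1+3\alpha))$, the estimator \eqref{eq:est} satisfies
\[
\norm{\hat f-f^*}_{L_2}\le r\max\Big(1,\frac\theta{\gamma-\theta}\Big).
\]
If $\gamma\ge2\theta$, then, on the same event,
\[
\norm{\hat f-f^*}_{L_2}\le r\qquad\text{and}\qquad P\cL_{\hat f}\le2\theta Lr\le\frac{r^2}A .
\]
\end{Theorem}

The function $\gamma_*$ cannot be lowered at any point. This remains true if we accept an arbitrarily large error and restrict attention to a one-dimensional class.

\begin{Theorem}\label{thm:lower}
Fix $\eta>0$, $\eps\in[0,1)$ and $A,L,r,R>0$ with $\gamma=r/(AL)<\gamma_*(\eta,\eps)$. Let $F=\{x\mapsto tx:|t|\le1\}$, and let $\bar\ell(u,y)$ be $L|y-u|$ or the Huber loss with parameter $L$. There are two finitely supported laws that satisfy Assumption~\ref{ass:bern} and $\Rad_r\le r/\sqrt n$, and have the following property.

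For all large $n$ and every estimator $\tilde f\in F$, there is a choice of one of these laws for $n$ i.i.d.\ inliers, and a choice of $\lfloor\eps n\rfloor$ outliers, such that
\[
\bP\big(\norm{\tilde f-f^*}_{L_2}>R\big)>e^{-n\eta}.
\]
If $\gamma^2<\eps$, the laws can be chosen so that this probability is at least $1/2-o(1)$.
\end{Theorem}

Consider a problem with $\Rad_r\to0$ as $n\to\infty$, and let $\alpha$ tend to $0$ slowly. Then $\theta\to\gamma_*(\eta,\eps)$. So a bounded error with exponent $\eta$ can be guaranteed when $\gamma>\gamma_*(\eta,\eps)$, and it cannot when $\gamma<\gamma_*(\eta,\eps)$.

\subsubsection{Some basic examples}

Without outliers, the condition $\gamma>\gamma_*$ reads $\eta<-\frac12\log(1-\gamma^2)$. The optimal failure probability is therefore $(1-\gamma^2)^{N/2}$ on the exponential scale. This is also the error of a majority vote among $N$ independent signs of mean $\gamma$.

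When $\eta\to0$, the condition reads $M/(N-M)<\gamma^2$. The breakdown fraction is therefore $\gamma^2/(1+\gamma^2)$. It tends to $1/2$ as $\gamma\to1$.

If $F-f^*$ lies in a space of dimension $d$, the Cauchy--Schwarz inequality gives $\Rad_r\le r\sqrt{d/n}$. For a failure probability $\delta$, Theorem~\ref{thm:main} then applies with
\[
\theta\le(1+3\alpha)^{3/2}\bigg(\sqrt{\frac{2\log(1/\delta)}n}+\sqrt{\frac Mn}\bigg)+\frac2{\alpha^3}\sqrt{\frac dn}.
\]

\section{Relaxing the Bernstein, Lipschitz and moment conditions}\label{sec:relax}

Theorem~\ref{thm:main} is sharp for the worst distribution. We now show that the same estimator adapts to the distribution at hand. We also allow the positions of the outliers to depend on the sample.

\begin{Assumption}\label{ass:adv}
The functions $\bar\ell(\cdot,y)$ are convex and continuous. The variables $Z_1,\dots,Z_N$ are independent with average law $P$, and $\cL_f\in L_1(P)$ for all $f\in F$. An adversary who sees them replaces at most $M/2$ of them by arbitrary points.
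\end{Assumption}

The variance is replaced by the modulus
\[
\Omega(h)=\sup_{\varphi\in\cG}P(\varphi h),\qquad
\cG=\big\{\varphi:\ |\varphi|\le1,\text{ and }P\varphi^2\le\eta\text{ or }P|\varphi|\le\eps\big\}.
\]
It is finite on $L_1(P)$, subadditive, and nondecreasing in $|h|$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\Omega(h)\le
\begin{cases}
\max(\eta,\eps)^{1-1/\kappa}\norm{h}_{L_\kappa}&\text{if }1<\kappa\le2,\\
\max\big(\sqrt\eta\,\norm{h}_{L_2},\ \eps^{1-1/\kappa}\norm{h}_{L_\kappa}\big)&\text{if }\kappa\ge2 .
\end{cases}
\end{equation}

\begin{Theorem}\label{thm:general}
Grant Assumptions~\ref{ass:convex} and~\ref{ass:adv}. Let $\rho>0$ and $\cB=\{f\in F:P\cL_f\le\rho\}$. Let $\omega>0$ be an upper bound on $\Omega(\cL_f)$ over $\cB$, and let $S\subset\cX\times\cY$ be a measurable set with $P(S^c)\le M/(12N)$. Assume that
\begin{equation}\label{eq:cond}
\frac7\alpha\,\omega+\frac2{\alpha^3}\,\Rad\big(\{\cL_f\mathbf 1_S:f\in\cB\}\big)\le\frac\rho2 .
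\end{equation}
Then, with probability at least $1-\exp(-n\eta/(1+3\alpha))-2^{-M/2}$, we have $\hat f\in\cB$ and $P\cL_{\hat f}\le\rho$. The term $2^{-M/2}$ can be dropped if $P(S)=1$.

Under Assumption~\ref{ass:bern}, the same statement holds with $\cB=\{f\in F:\norm{f-f^*}_{L_2}\le r\}$ and $\rho=r^2/A$.
\end{Theorem}

The estimator does not depend on $S$, so $S$ may be chosen according to $P$. Theorem~4 of \cite{CLL} also dispenses with the Bernstein condition, but it needs a Lipschitz loss, finite variances and the untruncated Rademacher average.

We turn to lower bounds, for the absolute loss. Let $\mu$ be any design, and let $F$ be any convex class with an envelope $\bar F\in L_1(\mu)$. Let $P$ be any law with marginal $\mu$ and oracle $f^*$, and put $\cB=\{f\in F:P\cL_f\le\rho\}$. For $\varphi:\cX\to[-1,1]$, define a law $Q_\varphi$ with the same design as follows. With probability $1/2$, the output is drawn from $P(\cdot\,|X)$. Otherwise it equals $\pm\bar F(X)$ with probabilities $(1\pm\varphi(X))/2$. Then
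\begin{equation}\label{eq:Qphi}
2\,Q_\varphi\cL_f=P\cL_f-\mu\big(\varphi\,(f-f^*)\big).
\end{equation}

\begin{Proposition}\label{prop:lower}
Let $\tilde f\in F$ be any estimator.
\begin{enumerate}
\item[(i)] Suppose that $\sup_{f\in\cB}\Omega(f-f^*)>8\rho$. There are $\varphi\in\cG/4$ and an adversary as in Assumption~\ref{ass:adv} such that, on an i.i.d.\ sample from $Q_\varphi$, the excess $Q_\varphi$-risk of $\tilde f$ is at least $\rho/4$ with probability at least $e^{-n\eta}/4$.
\item[(ii)] Suppose that the design consists of $N$ distinct fixed points and that $\Rad(\cB-f^*)\ge4\rho$. There is $\varphi$ such that, without outliers, the expected excess $Q_\varphi$-risk of $\tilde f$ is at least $\rho/4$.
\end{enumerate}
\end{Proposition}

Theorem~\ref{thm:general} matches (i) on the same family of laws. Suppose that $\sup_\cB\Omega(f-f^*)$ and $\Rad(\cB-f^*)$ are at most $c\rho$, for a small absolute constant $c$. Let $\varphi\in\cG/4$ be such that $Q_\varphi$ has an oracle. By \eqref{eq:Qphi} and convexity, $Q_\varphi\cL_f>\rho/4$ outside $\cB$. So $\cB$ contains all functions of excess $Q_\varphi$-risk at most $\rho/4$, and \eqref{eq:cond} holds for $Q_\varphi$ at level $\rho/4$ with $\alpha=1/4$.

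\section{Comparison between minmax MOM and minmax EL}\label{sec:comp}

We take $\alpha=1/4$ in this section.

Theorem~\ref{thm:main} gives the conclusion of \cite[Theorem~2]{CLL} under its hypotheses, numerical constants included. For $K\le N$, take $M=\lfloor3K/7\rfloor$ and $\eta=K/(1152n)$, so that the failure probability is $e^{-K/2016}$. Those hypotheses give $\gamma^2\ge864K/N$ and $\Rad_r\le\gamma r/575$. Since $n\ge4N/7$, Lemma~\ref{lem:gamma} yields $\gamma_*\le0.93\sqrt{K/N}$, and hence $\theta\le0.28\gamma$. Therefore $\norm{\hat f-f^*}_{L_2}\le r$ and $P\cL_{\hat f}\le2r^2/(3A)$.

The next result follows from Theorem~\ref{thm:general}, \eqref{eq:holder} and the contraction principle.

\begin{Corollary}\label{cor:moments}
Grant Assumptions~\ref{ass:loss}, \ref{ass:convex}, \ref{ass:bern} and~\ref{ass:adv}. Suppose that $\norm{f-f^*}_{L_\kappa}\le C'\norm{f-f^*}_{L_2}<\infty$ on $F$ for some $\kappa\ge2$. If
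\[
\Rad_r\le\frac{r^2}{512AL}\qquad\text{and}\qquad r\ge112\,AL\max\big(\sqrt\eta,\ C'\eps^{1-1/\kappa}\big),
\]
then $\norm{\hat f-f^*}_{L_2}\le r$ and $P\cL_{\hat f}\le r^2/A$ with probability at least $1-e^{-4n\eta/7}$.
\end{Corollary}

The corresponding term in \cite{CLL} is $AL\sqrt\eps$ for every $\kappa$. The examples of \cite[Section~5]{CLL} all assume such a norm equivalence with $\kappa>2$. The estimator needs neither $\kappa$ nor $C'$.

Section~3.2.3 of \cite{CLL} shows that the Rademacher fixed point can be much larger than the Gaussian one when the design has few moments. Truncation narrows this gap. Let $F=\{\inr{t,\cdot}:t\in\Theta\}$ with $\Theta\subset\R^d$ convex, and assume only that $\Sigma=P(XX^\top)$ exists. For $G\sim\mathcal N(0,\Sigma)$, put
\[
w(r)=\E\sup\big\{\inr{t-t^*,G}:t\in\Theta,\ \norm{\Sigma^{1/2}(t-t^*)}_2\le r\big\}.
\]
Let $r_G>0$ satisfy $AL\,w(r_G)\le r_G^2\sqrt N$, and put $k_G=Nr_G^2/(AL)^2$.

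\begin{Corollary}\label{cor:width}
There is an absolute constant $C_0$ with the following property. Let $K$ be an integer such that
\[
\max\big(k_G,\sqrt{k_G\,d\log(2d)}\big)\le K\le N/6,
\]
and take $M=2K$, $\eta=K/n$ and $r=C_0AL\sqrt{K/N}$. Under Assumptions~\ref{ass:loss}, \ref{ass:bern} and~\ref{ass:adv}, we have $\norm{\hat f-f^*}_{L_2}\le r$ and $P\cL_{\hat f}\le r^2/A$ with probability at least $1-2e^{-K/2}$.
\end{Corollary}

Up to a logarithm, the rate is at most the geometric mean of the Gaussian rate and the full-dimensional rate.

For example, let $\Theta$ be the unit $\ell_1$ ball with $d\ge2$, and let $t^*=e_1$ and $\Sigma=I_d$. Then $\norm{t-t^*}_1\le2\norm{t-t^*}_2$ on $\Theta$, so we may take $k_G=8\log(2d)$. Corollary~\ref{cor:width} allows $r^2\lesssim A^2L^2\sqrt d\log(2d)/N$ for every such design.

Now take $X=G/\sqrt2+\xi\sigma\sqrt{dN/2}\,e_J$, where $\xi$ is Bernoulli of mean $1/N$, $\sigma$ is a random sign, $J$ is uniform on $\{1,\dots,d\}$, and all variables are independent. With probability bounded below, exactly one observation has $\xi=1$, and it has $J\ne1$. The directions $r(\pm e_J-e_1)/\sqrt2$ then give $\Rad_r\gtrsim r\sqrt{d/N}$ for $r\le1$. So the squared radius in \cite[Theorem~2]{CLL} is at least of order $\min(1,A^2L^2d/N)$.

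\section{Conclusion}

Under the local Bernstein condition, the limits of confidence and robustness are those of a two-point problem, and one estimator reaches them in every convex class up to an additive Rademacher term. The same estimator handles general convex losses and adapts to the tails of the distribution.

Some questions are not settled here. The threshold $\gamma_*$ is exact for an error of order $r$. For an error of at most $r$, we only locate the threshold between $\gamma_*$ and $2\gamma_*$. Theorem~\ref{thm:lower} uses the absolute and Huber losses, and a particular other loss may have a smaller threshold. We do not claim that the complexity term is optimal for each random design, since information on the metric or on the structure of the class can help \cite{BM,Men,ACHLZ}. Finally, we have no efficient algorithm for \eqref{eq:est}.

\appendix

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{app:main}

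We first reduce both theorems to the existence of one good weight vector. We then show that such a vector exists with the stated probability. Put $\zeta=\max(\eta,\eps)$.

\subsection{Deterministic argument}

Let $\kl(x,y)=x\log(x/y)-x+y\ge0$, with $\kl(0,y)=y$. Then $\KL(c,a)=\sum_j\kl(c_j,a_j)$. We have
\begin{equation}\label{eq:hell}
(\sqrt y-\sqrt{y'})^2\le\kl(x,y)+\kl(x,y'),
\end{equation}
because the difference between the two sides is $2\,\kl(x,\sqrt{yy'})$. Taking $y'=x$, we see that every configuration satisfies
\begin{equation}\label{eq:a0}
a_0\le\big(\sqrt\eps+\sqrt{\kl(c_0,a_0)}\big)^2\le4\zeta .
\end{equation}

Let $G_\beta(x,y)=\beta x+(1-\beta)y-H_\beta(x,y)$. For $x,y>0$, write $H=H_\beta(x,y)=xy/t$ with $t=\beta y+(1-\beta)x$. Then
\begin{equation}\label{eq:G}
\beta\frac{(x-H)^2}x+(1-\beta)\frac{(y-H)^2}y=G_\beta(x,y)=x+y-t-\frac{xy}t\le(\sqrt x-\sqrt y)^2 .
\end{equation}
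The bound $G_\beta(x,y)\le(\sqrt x-\sqrt y)^2$ also holds when $xy=0$.

For a configuration, put $\nu_j=H_\beta(a_j,b_j)$ and $\chi_a=1-2\sum\nu_j+\sum\nu_j^2/a_j$, where the sums are over $j\ge1$ with $a_jb_j>0$. Define $\chi_b$ in the same way. Since $\partial_\beta\nu_j=-\nu_j^2(1/a_j-1/b_j)$, we get
\begin{equation}\label{eq:chi}
D_\beta=\beta\chi_a+(1-\beta)\chi_b,\qquad \partial_\beta D_\beta=\chi_a-\chi_b .
\end{equation}

\begin{Lemma}\label{lem:pair}
Let $p,p'\in\cW$, let $C$ be the intersection of their supports, and let $\nu=p\diamond p'$. Put $a_0=1-\sum_Cp_i$ and $\chi=\sum_C(p_i-\nu_i)^2/p_i$. Then $\nu_i\le p_i/\alpha$ for all $i$, and
\[
a_0+\chi\le\frac{\gamma_*^2}{1-\alpha},\qquad a_0\le4\zeta,\qquad\chi\le\frac{2\eta}\alpha .
\]
\end{Lemma}

\begin{proof}
The first claim follows from $H_\beta(x,y)\le x/\beta$.

For $i\in C$, put $a_i=p_i$, $b_i=p_i'$ and $c_i=1/n$, and give the remaining masses to a symbol $0$. Since $|C|\ge n-M$, we have $c_0\le\eps$. The log-sum inequality gives $\KL(c,a)\le-\frac1n\sum_{p_i>0}\log(np_i)\le\eta$, and likewise for $b$. So $(a,b,c)$ is a configuration, and $\chi_a=a_0+\chi$.

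The value of $\beta$ that defines $\nu$ maximizes $D_\beta$ on $[\alpha,1-\alpha]$. If $\chi_a\le\chi_b$, then \eqref{eq:chi} gives $\chi_a\le D_\beta\le\gamma_*^2$. Otherwise $\partial_\beta D_\beta>0$, so $\beta=1-\alpha$ and $\chi_a\le\gamma_*^2/(1-\alpha)$.

The bound on $a_0$ is \eqref{eq:a0}. Finally, \eqref{eq:G} and \eqref{eq:hell} give $\beta\chi\le\KL(c,a)+\KL(c,b)\le2\eta$.
\end{proof}

For parameters $s,\tau>0$, define
\[
\phi(z)=\min_{0\le x\le1/\alpha}\Big(xz+\frac s2(x-1)^2\Big),\qquad
\psi=\min(\phi,\tau),\qquad
U_p(h)=\inr{p,h}+\tau\Big(1-\sum_ip_i\Big).
\]
The function $\psi$ is $1/\alpha$-Lipschitz and $\psi(0)=0$. Moreover,
\begin{equation}\label{eq:phi}
\phi\le\frac s2,\qquad 0\le z-\phi(z)\le\min\Big(\frac{z^2}{2s},\frac{|z|}\alpha\Big),\qquad\psi(z)\ge\phi(z)-(z-\tau)_+ .
\end{equation}

\begin{Lemma}\label{lem:lin}
With the notation of Lemma~\ref{lem:pair}, every function $h$ satisfies
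\[
\inr{p\diamond p',h}\ge U_p(\psi\circ h)-\tau a_0-\frac s2\chi .
\]
\end{Lemma}

\begin{proof}
For $i\in C$, take $x=\nu_i/p_i$ in the definition of $\phi$. This gives $\inr{\nu,h}\ge\sum_Cp_i\psi(h(Z_i))-s\chi/2$. Since $\psi\le\tau$, we also have $U_p(\psi\circ h)\le\sum_Cp_i\psi(h(Z_i))+\tau a_0$.
\end{proof}

The next lemma adapts the homogeneity argument of \cite{CLL}.

\begin{Lemma}\label{lem:hom}
Let $f^*\in\cB\subset F$ and $0\le\Delta<\rho$. Suppose that every $f\in F\setminus\cB$ can be written as $f^*+\lambda(f)(f_0-f^*)$ with $\lambda(f)>1$, $f_0\in\cB$ and $P\cL_{f_0}\ge\rho$. Suppose also that some $p^*\in\cW$ and $m>0$ satisfy
\begin{equation}\label{eq:good}
m\inr{p^*\diamond p',\cL_f}\ge P\cL_f-\Delta\qquad\text{for all }f\in\cB,\ p'\in\cW .
\end{equation}
If $\hat f\in\cB$, then $P\cL_{\hat f}\le2\Delta$. If $\hat f\notin\cB$, then $\lambda(\hat f)\le\Delta/(\rho-\Delta)$. In particular, $\hat f\in\cB$ when $\Delta\le\rho/2$.
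\end{Lemma}

\begin{proof}
For $f\notin\cB$, convexity of the loss gives $\cL_f\ge\lambda(f)\cL_{f_0}$ pointwise. The weights are nonnegative, so
\begin{equation}\label{eq:far}
m\inr{p^*\diamond p',\cL_f}\ge\lambda(f)(\rho-\Delta)>0\qquad\text{for all }p'\in\cW .
\end{equation}
As $P\cL_f\ge0$, \eqref{eq:good} and \eqref{eq:far} give $mT(f^*,p^*)\le\Delta$. By the symmetry of $\diamond$,
\[
m\inr{p^*\diamond\hat p,\cL_{\hat f}}\le mT(\hat f,\hat p)\le mT(f^*,p^*)\le\Delta .
\]
Compare this with \eqref{eq:good} if $\hat f\in\cB$, and with \eqref{eq:far} otherwise.
\end{proof}

\subsection{Stochastic argument}

\begin{Proposition}\label{prop:weights}
Let $Z_1,\dots,Z_n$ be independent, with laws $P_i$ and average law $P$. Let $\cH\subset L_1(P)$ contain $0$, and suppose that $h\le\tau$ for all $h\in\cH$. With probability at least $1-\exp(-n\eta/(1+3\alpha))$, there exist $m\in(0,1+3\alpha]$ and $p\in(0,1]^n$ such that $\sum_ip_i\le1$, $\frac1n\sum_i\log(np_i)\ge-\eta$, and
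\[
m\,U_p(h)\ge Ph-\frac2{\alpha^2}\Rad(\cH)\qquad\text{for all }h\in\cH .
\]
\end{Proposition}

\begin{proof}
We may assume that $\cH$ is countable and that $\Rad(\cH)<\infty$. For $(V,u)\in(0,\infty)^n\times[0,\infty)$, write $m=\frac1n\sum_iV_i+u$. Let $\cK$ be the compact set of pairs $(V,u)$ such that
\[
m\le1+3\alpha,\qquad m-1-\frac1n\sum_i\log V_i\le\eta .
\]
It suffices to find $(V,u)\in\cK$ with
\begin{equation}\label{eq:goal}
\frac1n\sum_iV_ih(Z_i)+\tau u\ge Ph-\frac2{\alpha^2}\Rad(\cH)\qquad\text{for all }h\in\cH .
\end{equation}
Indeed, $p=V/(nm)$ then has the required properties, because $\log m\le m-1$.

Let $B$ be the event that no such pair exists. By compactness of $\cK$, it is the union of the corresponding events for the finite subclasses of $\cH$, so it is measurable. Suppose, for a contradiction, that $\bP(B)=e^{-n\eta_0}$ with $(1+3\alpha)\eta_0<\eta$. Let $\bQ=\bP(\cdot\,|B)$.

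\emph{Step 1: the weights.} Let $\pi_i(z_1,\dots,z_i)$ be the probability of $B$ when the first $i$ coordinates are fixed. Put
\[
q_i(z)=\frac{\pi_i(Z_1,\dots,Z_{i-1},z)}{\pi_{i-1}(Z_1,\dots,Z_{i-1})}.
\]
Under $\bQ$, the conditional law of $Z_i$ given the past is $q_iP_i$, and $\prod_iq_i(Z_i)=e^{n\eta_0}$ almost surely. Taking logarithms and expectations gives
\begin{equation}\label{eq:chain}
\frac1n\sum_i\E_\bQ\,P_i(q_i\log q_i-q_i+1)=\eta_0 .
\end{equation}
Define
\[
v_i=\min\Big(\frac1{q_i},\frac1\alpha\Big),\quad V_i=v_i(Z_i),\quad
u=\frac1n\sum_iP_i(1-q_iv_i),\quad \xi=\frac1n\sum_i\log_+\frac\alpha{q_i(Z_i)} .
\]
Then $q_iv_i\le1$, $u\ge0$, $\E_\bQ m=1$ and $-\frac1n\sum_i\log V_i=\eta_0+\xi$.

\emph{Step 2: their likelihood.} The function $x\log_+(\alpha/x)$ is at most $\alpha/e$ and vanishes for $x\ge\alpha$. Also, $x\log x-x+1\ge1/e$ for $x\le1/4$. Hence
\[
x\log_+(\alpha/x)\le\alpha\min(1,\ x\log x-x+1).
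\]
With $\eta_1=\min(\eta_0,1)$, \eqref{eq:chain} gives $\E_\bQ\xi\le\alpha\eta_1$.

Put $W=m-1+\xi+\eta_1$, so that $\E_\bQ W\le(1+\alpha)\eta_1$. This variable is nonnegative. That is clear if $\eta_1=1$, and otherwise $W=u+\frac1n\sum_i(V_i-1-\log V_i)$.

\emph{Step 3: their accuracy.} Let
\[
\Xi=\sup_{h\in\cH}\frac1n\sum_i\big(P_i(q_iv_ih)-V_ih(Z_i)\big)\ge0 .
\]
We claim that $\E_\bQ\Xi\le(2/\alpha)\Rad(\cH)$. By monotone convergence, we may take $\cH$ finite. Write $\delta(z)=(h(z))_{h\in\cH}$.

Fix $i$ and the past. Let $\Gamma$ and $\Gamma'$ be independent copies of $v_i(Z)\delta(Z)$ with $Z\sim q_iP_i$, and let $\sigma$ be an independent sign. For $\Phi$ convex and Lipschitz on $\R^\cH$ and $x\in\R^\cH$, convexity gives
\[
\E\Phi(x+\E\Gamma-\Gamma)\le\E\Phi(x+\Gamma'-\Gamma)\le\E\Phi(x+2\sigma\Gamma).
\]
For each $z$, the function $J_z(t)=\E_\sigma\Phi(x+2\sigma t\delta(z))-\Phi(x)$ is convex, nonnegative and zero at $0$. Since $\alpha v_i\le1$ and $q_iv_i\le1$,
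\[
q_i(z)J_z(v_i(z))\le\alpha\,q_i(z)v_i(z)J_z(1/\alpha)\le J_z(1/\alpha).
\]
Integrating with respect to $P_i$, we obtain
\[
\E\Phi(x+\E\Gamma-\Gamma)\le\E\Phi\Big(x+\frac2\alpha\sigma_i\delta(Z_i')\Big),\qquad Z_i'\sim P_i .
\]
The law of the increment on the right does not depend on the past. Take the pairs $(\sigma_j,Z_j')$ independent of each other and of the sample. Apply the last inequality for $i=n,n-1,\dots,1$, with $\Phi(x)$ equal to the expected largest coordinate of $x+\frac2\alpha\sum_{j>i}\sigma_j\delta(Z_j')$. This proves the claim.

\emph{Step 4: the contradiction.} By Markov's inequality,
\[
\bQ\big(W>(1+3\alpha)\eta_1\big)+\bQ\Big(\Xi>\frac2{\alpha^2}\Rad(\cH)\Big)\le\frac{1+\alpha}{1+3\alpha}+\alpha<1 .
\]
So there is a sample in $B$ for which the identities of Step~1 hold and neither event occurs. For this sample, $m-1+\xi\le3\alpha\eta_1$. Therefore $m\le1+3\alpha$ and
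\[
m-1-\frac1n\sum_i\log V_i=m-1+\xi+\eta_0\le(1+3\alpha)\eta_0\le\eta,
\]
which means that $(V,u)\in\cK$. Moreover, since $h\le\tau$ and $q_iv_i\le1$,
\[
Ph\le\frac1n\sum_iP_i(q_iv_ih)+\tau u\le\frac1n\sum_iV_ih(Z_i)+\Xi+\tau u .
\]
Thus \eqref{eq:goal} holds, which contradicts the definition of $B$.
\end{proof}

We also use the contraction principle \cite[Chapter~4]{LT}. If $g_1,\dots,g_n$ are $c$-Lipschitz and $\mathcal T\subset\R^n$, then $\E\sup_{t\in\mathcal T}\sum_i\sigma_ig_i(t_i)\le c\,\E\sup_{t\in\mathcal T}\sum_i\sigma_it_i$.

\subsection{End of the proof of Theorem~\ref{thm:main}}

Let $\cB=\{f\in F:\norm{f-f^*}_{L_2}\le r\}$ and $\rho=r^2/A=\gamma Lr$. By Assumptions~\ref{ass:convex} and~\ref{ass:bern}, the first hypothesis of Lemma~\ref{lem:hom} holds with $\lambda(f)=\norm{f-f^*}_{L_2}/r$. Take
\[
s=\frac{Lr}{(1+3\alpha)\gamma_*},\qquad\tau=\frac s2,
\]
so that $\psi=\phi$. Let $\cH=\{\psi\circ\cL_f:f\in\cB\}$. By contraction, $\Rad(\cH)\le L\Rad_r/\alpha$. By \eqref{eq:phi}, $P(\psi\circ\cL_f)\ge P\cL_f-L^2r^2/(2s)$ on $\cB$.

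Apply Proposition~\ref{prop:weights} to the inliers. Extending its weights by zero on $\cO$ gives a vector $p^*\in\cW$. By Lemmas~\ref{lem:pair} and~\ref{lem:lin}, for all $f\in\cB$ and $p'\in\cW$,
\[
m\inr{p^*\diamond p',\cL_f}\ge P\cL_f-\frac{L^2r^2}{2s}-\frac{(1+3\alpha)s\gamma_*^2}{2(1-\alpha)}-\frac{2L}{\alpha^3}\Rad_r\ge P\cL_f-\theta Lr .
\]
The last step uses $1/(1-\alpha)\le1+3\alpha$. Lemma~\ref{lem:hom} with $\Delta=\theta Lr$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

We first check the first hypothesis of Lemma~\ref{lem:hom}. For the $L_2$ ball, this was done above. For the excess risk ball, let $f_t=f^*+t(f-f^*)$. The function $t\mapsto P\cL_{f_t}$ is convex and nonnegative on $[0,1]$, and it vanishes at $0$. It is continuous at $1$ because $\cL_{f_t}/t$ increases to $\cL_f$. So it is continuous on $[0,1]$, and it takes the value $\rho$ when $P\cL_f>\rho$.

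It remains to prove \eqref{eq:good} with $\Delta$ equal to the left-hand side of \eqref{eq:cond}. Take $s=\omega/\eta$ and $\tau=\omega/\zeta$.

\emph{Step 1: the bias.} Let $\Omega(h)\le\omega$. We claim that
\begin{equation}\label{eq:bias}
I:=P\min(h^2/s,|h|)\le\omega,\qquad P\big(|h|\mathbf 1_{|h|>\tau}\big)\le\omega .
\end{equation}
Let $\varphi$ be $h/s$ clipped to $[-1,1]$. Then $P(\varphi h)=I$ and $P\varphi^2\le I/s$. If $I>\omega$, then $\sqrt{\omega/I}\,\varphi\in\cG$ and $\Omega(h)\ge\sqrt{\omega I}>\omega$, which is impossible.

For the second bound, note that $|\varphi|\le1$ and $P|\varphi|\le\zeta$ imply $\varphi\in\cG$. Let $\varphi=\mathrm{sign}(h)\mathbf 1_{|h|>\tau}$. If $P|\varphi|>\zeta$, the function $\zeta\varphi/P|\varphi|$ shows that $\Omega(h)>\zeta\tau=\omega$. Hence $\varphi\in\cG$, and \eqref{eq:bias} follows.

For $f\in\cB$, put $h_f=\psi\circ(\cL_f\mathbf 1_S)$. Since $P(S^c)\le\eps$, we have $P(\cL_f\mathbf 1_S)\ge P\cL_f-\omega$. Then \eqref{eq:phi} and \eqref{eq:bias}, applied to $\cL_f\mathbf 1_S$, give
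\[
Ph_f\ge P\cL_f-(2+1/\alpha)\,\omega .
\]

\emph{Step 2: the weights.} Apply Proposition~\ref{prop:weights} to the $N$ uncorrupted variables and the class $\{h_f:f\in\cB\}$, with exponent $n\eta/N$. Call the result $(\bar m,\bar p)$.

The number of indices with $Z_i\notin S$ is a sum of independent Bernoulli variables, with mean at most $M/12$. By Chernoff's bound, it exceeds $M/2$ with probability at most $(e/6)^{M/2}\le2^{-M/2}$. Outside this event, there is a set $J$ of $n$ indices that are not corrupted and satisfy $Z_i\in S$. Put
\[
y=\sum_{i\notin J}\bar p_i,\qquad p^*=\frac{\bar p\,\mathbf 1_J}{1-y},\qquad m=(1-y)\bar m\le\frac74 .
\]
Then $\sum_ip_i^*\le1$. The log-sum inequality on the complement of $J$ gives
\[
\frac{n\eta}N\ge-\frac1N\sum_{i\in J}\log(np_i^*)+\kl\Big(\frac MN,y\Big)+\kl\Big(\frac nN,1-y\Big).
\]
All three terms on the right are nonnegative, the first by Jensen's inequality. So $p^*\in\cW$, and $y\le4\zeta$ by \eqref{eq:hell}.

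Let $\Rad_S$ be the Rademacher average in \eqref{eq:cond}. Removing the indices outside $J$ costs at most $\bar m\tau y\le7\omega$, because $h_f\le\tau$. By contraction,
\[
mU_{p^*}(h_f)\ge Ph_f-\frac2{\alpha^3}\Rad_S-7\omega .
\]

\emph{Step 3: conclusion.} On the indices in $J$, $h_f$ agrees with $\psi\circ\cL_f$. In Lemma~\ref{lem:lin}, we have $m(\tau a_0+s\chi/2)\le\frac74(4+1/\alpha)\omega$ by Lemma~\ref{lem:pair}. Therefore, for all $f\in\cB$ and $p'\in\cW$,
\[
m\inr{p^*\diamond p',\cL_f}\ge P\cL_f-\Big(16+\frac{11}{4\alpha}\Big)\omega-\frac2{\alpha^3}\Rad_S .
\]
Since $16+11/(4\alpha)\le7/\alpha$, this is \eqref{eq:good}. \qed

\section{Proof of Lemma~\ref{lem:gamma}}

For the lower bounds, take $\beta=1/2$. The configuration $a=b=c=(\eps,1-\eps)$ gives $D_\beta=\eps$. Next, let $x^2=1-e^{-2\eta}$, and take
\[
c=\Big(0,\frac12,\frac12\Big),\qquad a=\Big(0,\frac{1+x}2,\frac{1-x}2\Big),\qquad b=\Big(0,\frac{1-x}2,\frac{1+x}2\Big).
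\]
Both divergences equal $\eta$, and $D_\beta=x^2$.

For the upper bound, \eqref{eq:G} and \eqref{eq:hell} give
\begin{align*}
D_\beta&=\beta a_0+(1-\beta)b_0+\sum_{j\ge1}G_\beta(a_j,b_j)\\
&\le2\eta+\beta\big(a_0-\kl(c_0,a_0)\big)+(1-\beta)\big(b_0-\kl(c_0,b_0)\big).
\end{align*}
By \eqref{eq:a0}, $a_0-\kl(c_0,a_0)\le\eps+2\sqrt{\eta\eps}$, and likewise for $b_0$. This proves the general bound and the case $\eta=0$.

If $\eps=0$, then $c_0=0$, and Jensen's inequality gives $\sum_{j\ge1}\sqrt{a_jb_j}\ge e^{-\eta}$. By the Cauchy--Schwarz inequality,
\[
e^{-2\eta}\le\sum_{j\ge1}H_\beta(a_j,b_j)\ \sum_{j\ge1}\big(\beta b_j+(1-\beta)a_j\big)\le1-D_\beta .
\]
Hence $\gamma_*^2(\eta,0)=1-e^{-2\eta}$. \qed

\section{Proofs of the lower bounds}

\subsection{Proof of Theorem~\ref{thm:lower}}

Choose a configuration with $\sup_\beta D_\beta>\gamma^2$. After moving $a$ and $b$ slightly towards $c$, we may assume that $\KL(c,a)<\eta$ and $\KL(c,b)<\eta$. View $a$ and $b$ as laws on $\{0_a,0_b,1,\dots,k\}$, with the mass $a_0$ placed at $0_a$ and the mass $b_0$ placed at $0_b$.

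\emph{Step 1: a separating function.} We construct a function $z$ on this set such that
\begin{equation}\label{eq:sep}
\E_az\ge\gamma\norm{z}_{L_2(a)}>0,\qquad-\E_bz\ge\gamma\norm{z}_{L_2(b)}>0 .
\end{equation}
Suppose first that $D_\beta$ attains its supremum at some $\beta\in(0,1)$. Then $\chi_a=\chi_b=D_\beta$ by \eqref{eq:chi}. Put $\nu=H_\beta(a,b)$ and
\[
z=\frac{a-b}{\beta b+(1-\beta)a},
\]
with $z=0$ where $a=b=0$. On the support of $a$, we have $(1-\beta)z=1-\nu/a$. Under $a$, this function has mean $D_\beta$ and second moment $\chi_a=D_\beta$. In the same way, $-\beta z=1-\nu/b$ has mean and second moment $D_\beta$ under $b$. This gives \eqref{eq:sep}.

Otherwise, by symmetry, the supremum is the limit as $\beta\to1$, which equals $a(E)$ for $E=\{b=0\}$. Then $a(E)>\gamma^2$, and $z=\mathbf 1_E-x$ satisfies \eqref{eq:sep} for small $x>0$.

\emph{Step 2: the two problems.} Let $X=\Lambda z$, under $a$ or under $b$, and let $Y$ be the constant $\Lambda\max|z|+L$. Both losses of $x\mapsto tx$ then equal $-LtX$ up to an additive constant. The oracle is $t=1$ under $a$ and $t=-1$ under $b$. In both cases, \eqref{eq:sep} gives $P\cL_f\ge\gamma L\norm{f-f^*}_{L_2}$, so Assumption~\ref{ass:bern} holds. The class is one-dimensional, so $\Rad_r\le r/\sqrt n$.

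Choose $\Lambda$ so that $\norm{X}_{L_2}>R$ under both laws. Every element of $F$ then has error larger than $R$ in at least one of the two problems.

\emph{Step 3: a common dataset.} Let $M=\lfloor\eps n\rfloor$. Choose integers $n_j$ with sum $n$ such that $n_0=\lfloor c_0n\rfloor\le M$, $n_j/n\to c_j$, and $n_j=0$ whenever $c_j=0$. By \cite[Theorem~11.1.4]{CT}, an i.i.d.\ sample of size $n$ from $a$ has these counts with probability at least
\[
(n+1)^{-k-1}\exp\big(-n\,\KL((n_j/n)_j,a)\big).
\]
This exceeds $2e^{-n\eta}$ for large $n$. The same holds for $b$.

Under $a$, let the outliers be $M$ copies of $0_b$. Under $b$, let them be $n_0$ copies of $0_a$ and $M-n_0$ copies of $0_b$. Arrange the $N$ points by an independent uniform permutation. Given the counts $(n_j)$, the dataset has the same law in the two problems. So one of the two conditional failure probabilities is at least $1/2$, and the corresponding failure probability exceeds $e^{-n\eta}$. By averaging, this also holds for one fixed permutation.

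If $\gamma^2<\eps$, start from $a=b=c=(c_0,1-c_0)$ with $\gamma^2<c_0<\eps$. Let $n_0$ now be the observed count of the symbol $0$. It has the same binomial law in both problems, and $\bP(n_0\le M)\to1$. The construction above, applied for each value $n_0\le M$, gives a failure probability of at least $1/2-o(1)$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

(i) Choose $f_1\in\cB$ and $\varphi_1\in\cG$ with $P(\varphi_1(f_1-f^*))\ge8\rho$. By conditioning, we may assume that $\varphi_1$ depends on $x$ only. Put $\varphi=\varphi_1/4$. By \eqref{eq:Qphi},
\[
\inf_FQ_\varphi\cL_f\le-\rho/2,\qquad\inf_FQ_{-\varphi}\cL_f\le0,\qquad Q_\varphi\cL_f+Q_{-\varphi}\cL_f\ge0\quad\text{for all }f\in F .
\]
So every $f\in F$ has excess risk at least $\rho/4$ under $Q_\varphi$ or under $Q_{-\varphi}$.

Suppose that $\mu\varphi_1^2\le\eta$. By convexity of the divergence,
\[
\KL(Q_\varphi,Q_{-\varphi})\le\frac12\,\mu\Big(\varphi\log\frac{1+\varphi}{1-\varphi}\Big)\le\frac43\,\mu\varphi^2\le\frac\eta{12}.
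\]
By the Bretagnolle--Huber inequality \cite[Lemma~2.6]{Tsy}, the two errors of any test add up to at least $\frac12e^{-N\eta/12}\ge\frac12e^{-n\eta}$.

Suppose instead that $\mu|\varphi_1|\le\eps$. The total variation distance between the two laws is then at most $\eps/8$. The two samples can be coupled so that they differ in at most $N\eps/8\le M/4$ places on average. With probability at least $1/2$, the adversary can therefore turn the first sample into the second. The two errors then add up to at least $1/2$.

(ii) Let $x_1,\dots,x_N$ be the design, and put
\[
\Psi(t)=\E\sup_{f\in F}\Big(\frac tN\sum_i\sigma_i(f-f^*)(x_i)-P\cL_f\Big).
\]
This function is convex, with $\Psi(0)=0$ and $\Psi(1/2)\ge\Rad(\cB-f^*)/2-\rho\ge\rho$. Take $\varphi(x_i)=\sigma_i/2$ at random. By \eqref{eq:Qphi}, $\E\inf_FQ_\varphi\cL_f=-\Psi(1/2)/2$.

Reveal to the estimator which outputs were drawn as $\pm\bar F(x_i)$, together with their signs. The posterior mean of $\varphi(x_i)$ is a quarter of the sign at these indices, and it is zero at the others. These signs are independent and symmetric. By contraction and convexity,
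\[
\E\,Q_\varphi\cL_{\tilde f}\ge-\Psi(1/4)/2\ge-\Psi(1/2)/4 .
\]
The average excess risk is thus at least $\Psi(1/2)/4\ge\rho/4$. \qed

\section{Proof of Corollary~\ref{cor:width}}\label{app:cor}

By restricting to the range of $\Sigma$, we may assume that $\Sigma$ is invertible. Let
\[
S=\{(x,y):\norm{\Sigma^{-1/2}x}_2^2\le6dN/K\}.
\]
By Markov's inequality, $P(S^c)\le K/(6N)=M/(12N)$.

Let $\lambda$ be the largest eigenvalue of $\frac1N\sum_i\mathbf 1_S(Z_i)\Sigma^{-1/2}X_iX_i^\top\Sigma^{-1/2}$. For independent positive semidefinite $d\times d$ matrices $W_i$ of norm at most $b$, the matrix Chernoff inequality \cite[Theorem~5.1.1]{Tropp} states that $\E\norm{\sum_iW_i}\le(e-1)\norm{\sum_i\E W_i}+b\log d$. Hence $\E\lambda\le2+6d\log(d)/K$.

Given the sample, replace the signs by standard Gaussian variables, at the cost of a factor $\sqrt{\pi/2}$. The resulting Gaussian vector has covariance at most $\lambda\Sigma/N$. For $r\ge r_G$, convexity gives $w(r)\le r\,w(r_G)/r_G\le r\sqrt{k_G}$. By contraction, the Rademacher average in \eqref{eq:cond} is at most
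\[
L\sqrt{\frac{\pi\,\E\lambda}{2N}}\;w(r)\lesssim Lr\sqrt{\frac{k_G+k_Gd\log(d)/K}N}\lesssim Lr\sqrt{\frac KN}.
\]
By \eqref{eq:holder}, we may take $\omega=Lr\sqrt{2K/n}$. So \eqref{eq:cond} holds with $\rho=r^2/A$ when $C_0$ is large enough. Theorem~\ref{thm:general} gives a failure probability of at most $e^{-4K/7}+2^{-K}\le2e^{-K/2}$. \qed

\end{document}
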